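# Wigner-Seitz bounds on the superfluid fraction tensor of a two-dimensional supersolid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive upper and lower bounds on the full superfluid fraction tensor of a two-dimensional crystalline condensate in Gross-Pitaevskii theory. Like the Leggett bounds, they use only integrals of the density over one unit cell and have no adjustable parameters. They apply to any Bravais lattice and are at least as tight as the unit cell Leggett bounds. For threefold symmetric crystals we obtain a strict improvement in closed form. For a weak triangular modulation of amplitude $\epsilon$, the gap between the bounds falls from order $\epsilon^2$ to order $\epsilon^4$. For well separated isotropic droplets both bounds become exact. In that limit, on a triangular lattice, the Leggett upper bound is too large by an exponential factor and the lower bound gives $3/4$ of the true value. Finally, we show that the superfluid fraction of the triangular soft-core supersolid decays with the interaction parameter $\Lambda$ as $\ln f\simeq-[2\pi\Lambda/(3\sqrt3)]^{1/2}$.

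## I. Introduction

A supersolid combines superfluid flow with a periodic density. The modulation lowers the superfluid fraction, and Leggett showed that this reduction can be bounded by simple integrals of the density [1,2]. For a one-dimensional modulation his bounds are exact in meanfield theory [3], and experiments with optical lattices have probed this case [4,5]. Two-dimensional (2D) supersolids have also been produced [6], and the Leggett bounds have been measured in a triangular optical lattice [7].

In 2D the superfluid fraction is a tensor, found in general by solving a partial differential equation [8,9]. Blakie [10] computed it for the soft-core model and, for isotropic crystals, reduced the optimally oriented Leggett bounds to unit cell integrals. These bounds were tight for the square state, but for the triangular state they could differ by an order of magnitude. Pérez-Cruz *et al.* tested the Leggett bounds in external potentials [11]. They also found the best orientation perturbatively, and showed that a second order gap remains for triangular lattices [12]. For the strongly interacting soft-core model, Aftalion *et al.* [13] related the ground state to sphere packing and gave an exponentially small lower bound. To our knowledge the true decay rate in 2D has not been determined.

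Here we go beyond the single family of straight lines that underlies the Leggett bounds. The work has three parts. (1) We construct explicit tensors $F^\pm$ with $F^-\le f\le F^+$, using cuts along the faces of the Wigner-Seitz cell and channels through them. For threefold symmetry, one extra integral per bound already gives a strict improvement [Eq. (13)]. (2) We prove that $F^\pm$ are asymptotically exact both for weak modulation [Eq. (15)] and for droplet crystals [Eq. (18)], and we quantify the failure of the Leggett bounds for the latter. (3) We use $F^\pm$ to obtain the exact strong coupling exponent of the triangular soft-core supersolid [Eq. (26)], with no ansatz for the wavefunction.

Our tools come from the theory of conduction and of tunnelling. The dual variational principles are standard [14,15], and trial functions with prescribed level lines go back to Pólya and Szegő [16]. Beran's bounds for composites [17] also have a fourth order gap at weak contrast. The reduction of a high contrast medium to a resistor network is due to Kozlov [18] and to Borcea and Papanicolaou [19], and a calibrated network was recently used for soft-core crystals [20]. The decay estimates follow ideas of Agmon [21] and of Carmona and Simon [22]. What is new here is the explicit bounds, their sharpness in both limits, and the soft-core exponent. All our results are analytic.

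## II. 2D supersolid model

We consider a stationary state whose density $\rho=\psi^2$ is continuous, positive and periodic, with unit cell area $A$. Cell averages are written $\langle\cdot\rangle$, and we normalize to $\langle\rho\rangle=1$. Sections III–V do not depend on the form of the interactions. In Sec. VI we treat the soft-core gas [10,23]. With $\hbar$, the mass and the core radius set to one, its energy per particle is

$$
\mathcal E=\Big\langle \tfrac12|\nabla\psi|^2+\frac{\Lambda}{2\pi}\,\rho(\mathbf x)\int_{|\mathbf x-\mathbf x'|<1}d^2\mathbf x'\,\rho(\mathbf x')\Big\rangle . \tag{1}
$$

We place the lattice sites at density maxima. Unless the lattice is rectangular, the Wigner-Seitz cell is a hexagon. Its faces bisect three *bonds* $\mathbf a_\alpha=a_\alpha\mathbf t_\alpha$, with $|\mathbf t_\alpha|=1$, which sum to zero and form an acute triangle. Face $\alpha$ has length $b_\alpha$ and shares its midpoint with the bond. The rows of sites parallel to $\mathbf t_\alpha$ have spacing $d_\alpha=A/a_\alpha$ and normal $\mathbf n_\alpha=\mathcal R\mathbf t_\alpha$, where $\mathcal R$ is the rotation by $90^\circ$.

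When discussing one row direction we drop the index $\alpha$ and use coordinates $(x,y)$ along $(\mathbf t,\mathbf n)$. The faces of the other two bonds form a zigzag

$$
y=\tfrac12 d+\zeta(x),\qquad |\zeta|\le\tfrac12(d-b), \tag{2}
$$

which separates the rows $y=0$ and $y=d$. Here $0<b\le d$, and $\zeta$ is piecewise linear and vanishes at the bond midpoints. For a rectangular lattice we use two bonds, with $b=d$ and $\zeta=0$.

Below, inequalities between symmetric tensors refer to their quadratic forms. The symbol $\simeq$ means that a ratio tends to one, and $c$, $C$ denote positive constants.

## III. Superfluidity

### A. Phase twist and current formulations

For a positive periodic weight $w$, define the symmetric tensor $\sigma[w]$ by

$$
\mathbf q\cdot\sigma[w]\mathbf q=\min_{\phi\ \mathrm{periodic}}\langle w|\mathbf q+\nabla\phi|^2\rangle . \tag{3}
$$

We call $\mathbf e=\mathbf q+\nabla\phi$ a trial field of mean $\mathbf q$, and $\langle w|\mathbf e|^2\rangle$ its energy. The minimizer $\mathbf e_*$ satisfies $\nabla\cdot(w\mathbf e_*)=0$ and $\langle w\mathbf e_*\rangle=\sigma[w]\mathbf q$. For $w=\rho$ this is the cell problem of Refs. [8–10], so the meanfield superfluid fraction tensor is $f=\sigma[\rho]$.

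The current $\rho\mathbf e_*$ has mean $\mathbf J=f\mathbf q$. Any other divergence-free periodic current of mean $\mathbf J$ differs from it by a field $\delta\mathbf j$ with $\langle\mathbf e_*\cdot\delta\mathbf j\rangle=0$. The minimum of $\langle|\mathbf j|^2/\rho\rangle$ over such currents is therefore $\mathbf J\cdot f^{-1}\mathbf J$. In 2D, $\mathbf j$ is divergence-free exactly when $\mathcal R\mathbf j$ is a trial field. This gives the duality [14]

$$
f=\sigma[\rho],\qquad f^{-1}=\mathcal R^T\sigma[1/\rho]\,\mathcal R . \tag{4}
$$

Trial fields with $w=\rho$ thus bound $f$ from above, and those with $w=1/\rho$ bound it from below.

### B. Leggett bounds

Let $\bar w(y)=a^{-1}\int_0^a w\,dx$, and set

$$
\mathbf e^L=p(y)\,\mathbf n,\qquad p=\frac{L}{\bar w},\qquad L[w]=\Big[\frac1d\int_0^d\frac{dy}{\bar w}\Big]^{-1}. \tag{5}
$$

This trial field has mean $\mathbf n$ and energy $L$. Hence

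$$
\mathbf n\cdot f\mathbf n\le f_L^+\equiv L[\rho],\qquad
\mathbf t\cdot f\mathbf t\ge\frac{1}{\mathbf t\cdot f^{-1}\mathbf t}\ge f_L^-\equiv\frac1{L[1/\rho]} . \tag{6}
$$

These are the unit cell Leggett bounds of Ref. [10].

## IV. Wigner-Seitz bounds for a 2D crystal

### A. Zigzag cuts and bond channels

In a strongly modulated crystal the phase changes mainly across the Wigner-Seitz faces. To allow for this, we fill the strip $0\le y\le d$ with the curves

$$
y=Y(x,s)=s+\big(1-|2s/d-1|\big)\,\zeta(x),\qquad 0\le s\le d .
$$

They are straight on the rows and coincide with the zigzag at $s=d/2$. Since $\partial_sY\ge b/d$, they define a Lipschitz function $s(\mathbf x)$, with $\nabla s=(-\partial_xY,1)/\partial_sY$. We extend it to the plane by requiring $s-y$ to be periodic. We then define

$$
\tilde w(s)=\frac1a\int_0^a dx\,w(x,Y)\,\frac{1+(\partial_xY)^2}{\partial_sY}, \tag{7}
$$

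$$
\mathbf e^Z=\frac{Z\,\nabla s}{\tilde w(s)},\qquad Z[w]=\Big[\frac1d\int_0^d\frac{ds}{\tilde w}\Big]^{-1}. \tag{8}
$$

The field $\mathbf e^Z$ is the gradient of a function of $s$ that grows by $d$ from one row to the next. It is therefore a trial field of mean $\mathbf n$. Substituting $dy=\partial_sY\,ds$ shows that its energy is $Z$.

For the current, we keep only the lines that cross the face of their own bond. These fill the channel $|y|<b/2$ (mod $d$). We set

$$
\mathbf e^B=\frac{B}{\bar w(y)}\,\mathbf n,\qquad B[w]=\Big[\frac1d\int_{-b/2}^{b/2}\frac{dy}{\bar w}\Big]^{-1} \tag{9}
$$

in the channel, and $\mathbf e^B=0$ outside it. This trial field has mean $\mathbf n$ and energy $B$.

### B. Application to the tensor

We now superpose the row directions. Given a list of trial fields $\mathbf e_i$, put $\mathbf u_i=\mathbf e_i-\langle\mathbf e_i\rangle$. The minimum of $\langle w|\mathbf q+\sum_ic_i\mathbf u_i|^2\rangle$ over the coefficients $c_i$ is $\mathbf q\cdot\Sigma[w]\mathbf q$, where

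$$
\Sigma[w]=\langle w\rangle\mathbb 1-\sum_{ij}\langle w\mathbf u_i\rangle(M^{-1})_{ij}\langle w\mathbf u_j\rangle^T,\qquad M_{ij}=\langle w\,\mathbf u_i\cdot\mathbf u_j\rangle . \tag{10}
$$

If $M$ is singular, $M^{-1}$ denotes the pseudoinverse. Our bounds are

$$
\begin{aligned}
F^+&=\Sigma[\rho] &&\text{with the fields }\{\mathbf e^L_\alpha,\mathbf e^Z_\alpha\},\\
F^-&=\mathcal R^T\,\Sigma[1/\rho]^{-1}\mathcal R &&\text{with the fields }\{\mathbf e^L_\alpha,\mathbf e^B_\alpha\}.
\end{aligned} \tag{11}
$$

Each requires only unit cell integrals and a matrix of size at most $6\times6$.

We have $\Sigma\ge\sigma$, and every linear combination of the listed fields takes part in the minimization. Equation (4) then gives

$$
\begin{gathered}
F^-\le f\le F^+,\\
\mathbf n_\alpha\cdot F^+\mathbf n_\alpha\le\min\{L_\alpha[\rho],Z_\alpha[\rho]\},\\
\mathbf t_\alpha\cdot(F^-)^{-1}\mathbf t_\alpha\le\min\{L_\alpha[1/\rho],B_\alpha[1/\rho]\}.
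\end{gathered} \tag{12}
$$

Thus $F^\pm$ are at least as tight as Eq. (6) for every bond direction. The Leggett field of any other lattice direction can be added to the lists without affecting our results. No isotropy is assumed, and the ordered eigenvalues of $F^\pm$ bracket both principal superfluid fractions.

### C. Closed form for threefold symmetry

Suppose that $\rho$ is invariant under a $120^\circ$ rotation, so that $\sigma[w]$ is a scalar. From Eq. (5), $\langle wp_\alpha\rangle=\langle wp_\alpha^2\rangle=L$. We define

$$
D=\langle w\rangle-L=\langle w(p_\alpha-1)^2\rangle,\qquad E=\tfrac12\langle w(p_1-p_2)^2\rangle .
$$

Then $\langle w(p_\alpha-1)\rangle=-D$, and $\langle w(p_\alpha-1)(p_\beta-1)\rangle=D-E$ for $\alpha\ne\beta$. Also $E\le3D/2$, because $\langle w[\sum_\alpha(p_\alpha-1)]^2\rangle=9D-6E$.

For a unit vector $\mathbf q$, take the trial field $\mathbf q+z\sum_\alpha(\mathbf q\cdot\mathbf n_\alpha)(p_\alpha-1)\mathbf n_\alpha$. The normals satisfy $\sum_\alpha\mathbf n_\alpha=0$, $\sum_\alpha(\mathbf q\cdot\mathbf n_\alpha)^2=3/2$, and $\mathbf n_\alpha\cdot\mathbf n_\beta=-1/2$ for $\alpha\neq\beta$. The energy is therefore

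$$
L+D-3Dz+\tfrac34(3D-E)z^2 .
$$

For $D>0$ the minimum is at $z=2D/(3D-E)$, which yields

$$
f\le f_L^+-\frac{DE}{3D-E}\bigg|_{w=\rho},\qquad
\frac1f\le\frac1{f_L^-}-\frac{DE}{3D-E}\bigg|_{w=1/\rho}. \tag{13}
$$

If $D>0$, then $p_1$ and $p_2$ are nonconstant functions of different coordinates, so $E>0$. The derivation holds for any lattice direction together with its two rotated copies. Hence Eq. (13) strictly improves every Leggett bound other than the trivial one, $L=\langle w\rangle$. For the bond directions, $F^\pm$ are at least as tight as Eq. (13).

## V. Superfluid fraction results

### A. Weak modulation

Consider densities of the form

$$
\rho=1+\epsilon\sum_\alpha v_\alpha(\mathbf n_\alpha\cdot\mathbf x)+O(\epsilon^2), \tag{14}
$$

where $v_\alpha$ has period $d_\alpha$ and zero mean, and the remainder is uniform in $\mathbf x$. This class includes the usual three-wave patterns, with any amplitudes and phases.

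For $w=\rho^{\pm1}$ we have $p_\alpha=1\mp\epsilon v_\alpha+O(\epsilon^2)$. The trial field $\mathbf e=\mathbf q+\sum_\alpha(\mathbf q\cdot\mathbf n_\alpha)(p_\alpha-1)\mathbf n_\alpha$ then obeys

$$
w\mathbf e=\mathbf q\pm\epsilon\sum_\alpha v_\alpha\,(\mathbf q\cdot\mathbf t_\alpha)\,\mathbf t_\alpha+O(\epsilon^2),
$$

and the terms written out are divergence-free. Put $\mathbf e-\mathbf e_*=\nabla\chi$. The energy of $\mathbf e$ exceeds the minimum by

$$
\langle w|\nabla\chi|^2\rangle=\langle w\mathbf e\cdot\nabla\chi\rangle\le C\epsilon^2\langle w|\nabla\chi|^2\rangle^{1/2}.
$$

The excess is thus $O(\epsilon^4)$ for both weights, so

$$
F^+-F^-=O(\epsilon^4). \tag{15}
$$

For comparison, take the triangular pattern $v_\alpha(y)=2\cos(2\pi y/d)$. To second order $f=1-3\epsilon^2$, while the optimally oriented Leggett bounds are $1-2\epsilon^2$ and $1-4\epsilon^2$ [12]. Here $D\simeq E\simeq2\epsilon^2$ for both weights, and Eq. (13) removes both errors.

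### B. Droplet crystals

For the opposite limit we take, on any fixed Bravais lattice,

$$
\psi\propto\sum_{\mathbf R}e^{-\lambda S(|\mathbf x-\mathbf R|)},\qquad\lambda\to\infty . \tag{16}
$$

We assume that $S$ is continuous, is smooth with $S'>0$ away from zero, and grows at least linearly at infinity. This covers exponential tails and the Gaussian ansatz used for soft-core crystals [24].

Let $\rho_\alpha$ be the density at the midpoint of bond $\alpha$, and define

$$
k_\alpha=\lambda S'(a_\alpha/2),\quad g_\alpha=\rho_\alpha\sqrt{\frac{\pi k_\alpha a_\alpha}{8}},\quad h_\alpha=\frac{g_\alpha a_\alpha^2}{A},\quad f_0=\sum_\alpha h_\alpha\mathbf t_\alpha\mathbf t_\alpha^T . \tag{17}
$$

The tensor $f_0$ is the response of a network with bond conductances $g_\alpha$. We show that

$$
[1-o(1)]\,f_0\le F^-\le f\le F^+\le[1+o(1)]\,f_0 . \tag{18}
$$

The relative error of both bounds therefore vanishes in every direction, even when the two principal superfluid fractions differ exponentially.

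#### 1. Density estimates

Let $r(\mathbf x)$ be the distance to the nearest site, and $\mathcal N$ the normalization constant of $\rho$. The sum (16) is within a bounded factor of its largest term, so

$$
\rho=\mathcal N e^{-2\lambda S(r(\mathbf x))+O(1)} . \tag{19}
$$

Away from a midpoint, $\rho$ is thus exponentially smaller than $\rho_\alpha$ on the face and exponentially larger on the bond.

Near a midpoint we use coordinates $\xi$ along the bond and $\eta$ along the face. Up to an exponentially small relative error, only the two nearest droplets contribute. Denoting their values of $S$ by $S_\pm$, we have $\rho\propto e^{-\lambda(S_++S_-)}\cosh^2[\lambda(S_+-S_-)/2]$. Taylor expansion gives

$$
\begin{aligned}
\lambda(S_+-S_-)&=2k\xi\,[1+O(\xi^2+\eta^2)],\\
\lambda(S_++S_-)&=2\lambda S(a/2)+2k\eta^2/a+k\,O(\xi^2+\eta^4).
\end{aligned}
$$

Hence for each $\delta>0$ there is a fixed neighbourhood of the midpoint in which, for large $\lambda$,

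$$
\Big|\ln\frac{\rho}{\rho_\alpha}-2\ln\cosh k\xi+\frac{2k\eta^2}{a}\Big|\le\delta\,(1+k|\xi|+k\eta^2). \tag{20}
$$

In the variables $k\xi$ and $\sqrt k\,\eta$, Eq. (20) supplies the pointwise limits and integrable majorants for the line integrals below. Equation (19) controls the parts outside the neighbourhood.

#### 2. Lower bound

On a channel line with $\sqrt k\,\eta$ bounded,

$$
\int_0^a\frac{dx}{\rho}\simeq\frac{2}{k\rho_\alpha}\,e^{2k\eta^2/a}, \tag{21}
$$

and the integral is concentrated at the face. For any line crossing the face at $\eta$, Eq. (19) shows that a stretch of length $1/k$ contributes at least $c\,e^{ck\eta^2}/(k\rho_\alpha)$. We may therefore integrate the reciprocal of Eq. (21) over $\eta$ by dominated convergence. The result is $g_\alpha$, so that $B_\alpha[1/\rho]\simeq1/h_\alpha$.

These estimates also show that the normalized energy density $|\mathbf e^B_\alpha|^2/(\rho B_\alpha)$ concentrates at the midpoint of bond $\alpha$. Different bonds have different midpoints in the unit cell. Applying the Cauchy-Schwarz inequality near one midpoint and on the rest of the cell gives

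$$
\langle\mathbf e_\alpha^B\cdot\mathbf e_\beta^B/\rho\rangle=o\big(\sqrt{B_\alpha B_\beta}\big),\qquad\alpha\neq\beta .
$$

For $\mathbf J=f_0\mathbf q$, the current $\sum_\alpha h_\alpha(\mathbf t_\alpha\cdot\mathbf q)\,\mathcal R^T\mathbf e^B_\alpha$ has mean $\mathbf J$. Consequently, uniformly in $\mathbf J$,

$$
\mathbf J\cdot(F^-)^{-1}\mathbf J\le[1+o(1)]\sum_\alpha h_\alpha(\mathbf t_\alpha\cdot\mathbf q)^2=[1+o(1)]\,\mathbf J\cdot f_0^{-1}\mathbf J .
$$

This is the first inequality in Eq. (18).

#### 3. Upper bound

Fix a row direction $\alpha$ and consider the curves $s=d/2+\tau$ with $\lambda\tau$ bounded. They lie within $O(1/\lambda)$ of the zigzag, so the integral (7) is concentrated at the midpoints of the bonds $\beta\ne\alpha$.

The unit normal to face $\beta$ has $y$ component $d/a_\beta$. Near its midpoint $\zeta\to0$, so $\partial_sY\to1$ and $|\xi|\simeq|\tau|d/a_\beta$. The measure in Eq. (7) becomes $(a_\beta/d)\,d\eta$. Equation (20) now gives

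$$
a\,\tilde\rho(d/2+\tau)\simeq\sum_{\beta\ne\alpha}\frac{2g_\beta}{k'_\beta}\cosh^2(k_\beta'\tau),\qquad k'_\beta=\frac{k_\beta d}{a_\beta}. \tag{22}
$$

If the two bonds have equal length, their values of $k'_\beta$ agree. Otherwise the term of the longer bond is exponentially negligible. In either case a single value $k'$ can be used.

We restrict the integral in Eq. (8) to $|k'\tau|\le T$, which can only increase $Z$. Taking $\lambda\to\infty$ and then $T\to\infty$ gives

$$
\mathbf n_\alpha\cdot F^+\mathbf n_\alpha\le Z_\alpha[\rho]\le[1+o(1)]\frac{d_\alpha}{a_\alpha}\sum_{\beta\ne\alpha}g_\beta=[1+o(1)]\,\mathbf n_\alpha\cdot f_0\mathbf n_\alpha . \tag{23}
$$

In 2D, $f_0^{-1}=\sum_\alpha h_\alpha\mathbf n_\alpha\mathbf n_\alpha^T/\det f_0$. The coefficients are positive, so Eq. (23) implies $\mathrm{tr}(f_0^{-1}F^+)\le2+o(1)$. By the lower bound, both eigenvalues of $f_0^{-1}F^+$ are at least $1-o(1)$. Both therefore tend to one, which completes the proof of Eq. (18).

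### C. Comparison to the Leggett bounds

On the triangular lattice the three bonds are equivalent and $f\simeq3h/2$.

Every straight line comes within any distance greater than $\sqrt3a/4$ of a site. This holds because lattice rows are at most $\sqrt3a/2$ apart, while lines in other directions are dense in the cell. By compactness such approaches occur at bounded intervals, uniformly in the direction. Now $f_L^+$ is at least the smallest line average of $\rho$. Equation (19) therefore gives, for every orientation,

$$
f_L^+/f\ge e^{2\lambda[S(a/2)-S(\sqrt3a/4)]-o(\lambda)} . \tag{24}
$$

For the lower bound along a bond, the channel contributes $h$ to $f_L^-$. The remaining lines cross the zigzag. By the estimate following Eq. (21), only those near $y=d/2$ matter.

The line $y=d/2$ has $r\le a/2$, with equality only at the midpoints. A nearby line crosses two faces per period, each at $|\eta|=2|y-d/2|$ and with $|dx|=2|d\xi|$. Its integral of $1/\rho$ is thus four times Eq. (21), and $|dy|=|d\eta|/2$. These lines contribute $h/8$, so

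$$
f_L^-/f\to\frac{9/8}{3/2}=\frac34 . \tag{25}
$$

The ratio $f_L^+/f_L^-$ thus diverges exponentially, consistent with the widening gap seen in Ref. [10], while $F^+/F^-\to1$.

## VI. Strongly interacting soft-core supersolid

We now turn to the actual minimizers of Eq. (1), which need not have the form (16). Let $\psi>0$ and $a$ minimize $\mathcal E$ over states periodic on a triangular lattice with $1\le a\le1.7$. This window selects the branch with one droplet per cell. No point symmetry of $\psi$ is assumed.

We show that every eigenvalue $\tilde f$ of $F^-$, $f$ and $F^+$ satisfies

$$
\lim_{\Lambda\to\infty}\frac{\ln\tilde f}{\sqrt\Lambda}=-\sqrt{\frac{2\pi}{3\sqrt3}}\approx-1.100 . \tag{26}
$$

### A. Limiting potential

Let $N(\mathbf z)$ count the sites at distance less than one from $\mathbf z$, and let $d\nu=\rho\,d^2\mathbf x/A$ on the unit cell. Then

$$
\mathcal E=\mathcal E_{\rm kin}+\tfrac14\kappa^2I,\qquad I=\iint N(\mathbf x-\mathbf x')\,d\nu\,d\nu',\qquad\kappa^2=\frac{\sqrt3\,\Lambda a^2}{\pi}.
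$$

The chemical potential is $\mathcal E_{\rm kin}+\kappa^2I/2$, so the Gross-Pitaevskii equation reads

$$
\nabla^2\psi=\kappa^2Q\psi,\qquad Q(\mathbf x)=\int N(\mathbf x-\mathbf x')\,d\nu'-I-\frac{2\mathcal E_{\rm kin}}{\kappa^2}. \tag{27}
$$

Since $r(\mathbf z)\le a/\sqrt3<1$, we have $N\ge1$ and $I\ge1$. Take a trial state with $a=1+\Lambda^{-1/3}$, supported in discs of diameter $\Lambda^{-1/3}$. It has $I=1$ and $\mathcal E_{\rm kin}=O(\Lambda^{2/3})$. Comparing energies shows that the minimizer has $a\to1$, $I\to1$ and $\mathcal E_{\rm kin}/\kappa^2\to0$.

The squared distance from $\mathbf z$ to its second nearest site is at most $a^2+r^2-\sqrt3ar\le a^2-r$. So $N\ge2$ when $r>a^2-1$, and pairs with $r(\mathbf x-\mathbf x')>a^2-1$ have total weight at most $I-1\to0$. It follows that $\nu$ concentrates at a single point of the cell, which we take as the origin.

From here on we measure lengths in units of $a$. This leaves $f$ and $F^\pm$ unchanged and alters $\kappa$ and the core radius by factors $1+o(1)$. The function $Q$ is uniformly bounded. Asymptotically, $Q+1$ lies between the number of sites at distance $<1$ and the number at distance $\le1$.

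To count these sites, attach to each bond a *lens*: the intersection of the two open unit discs centred on the sites that face the bond. The closed lenses meet only at sites. Any point other than a site is at distance $<1$ from the three vertices of its lattice triangle. It is at distance $<1$ (or $\le 1$) from a fourth site exactly when it lies in a lens (or its closure), and there is no fifth. Hence, uniformly on compact subsets of each region,

$$
\begin{aligned}
&2-o(1)\le Q\le3+o(1)&&\text{away from the sites},\\
&Q\to3&&\text{inside the lenses},\\
&Q\to2&&\text{outside the closed lenses}.
\end{aligned} \tag{28}
$$

As $\psi$ has no maximum where $Q>0$, its maximum lies within $o(1)$ of the origin. We move the origin there, so that $\psi(\mathbf 0)\ge1$.

### B. Upper bound

Let $\mathcal T$ be the triangle with vertices $(0,0)$, $(\frac12,0)$ and $(\frac12,\frac1{2\sqrt3})$. Its mirror images tile the plane. Let $\mathbf P=(\frac12,-\frac{\sqrt3}2)$ and $\ell=|\mathbf x-\mathbf P|$. In $\mathcal T$ we have $\ell\ge\sqrt3/2$, and the lens is the region $\ell<1$.

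On $\mathcal T$, define $\Phi(\mathbf x)$ as $\sqrt2$ times the angle at $\mathbf P$ between the origin and $\mathbf x$. Extended by reflections, $\Phi$ is periodic and Lipschitz. It vanishes at the sites and satisfies

$$
|\nabla\Phi|^2=\frac2{\ell^2},\qquad\Phi=\Phi_*\equiv\frac{\sqrt2\,\pi}{6}\ \text{ on every Wigner-Seitz face}. \tag{29}
$$

Fix a small $\delta>0$ and put $\chi=(1-2\delta)\kappa\Phi$. Constants below do not depend on $\delta$. For large $\Lambda$, outside discs of radius $\delta$ around the sites,

$$
Q-|\nabla\chi|^2/\kappa^2\ge\delta . \tag{30}
$$

Indeed, where $\ell\le1-\delta$ we have $Q\to3$ and $|\nabla\Phi|^2\le8/3$. Elsewhere $Q\ge2-o(1)$ and $|\nabla\chi|^2/\kappa^2\le2(1-\delta)^2$.

Multiplying Eq. (27) by $e^{2\chi}\psi$ and integrating by parts gives the Agmon identity [21]

$$
\langle|\nabla(e^\chi\psi)|^2\rangle+\langle(\kappa^2Q-|\nabla\chi|^2)\,e^{2\chi}\rho\rangle=0 .
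$$

Inside the discs $\chi\le C\delta\kappa$ and $Q$ is bounded. Together with Eq. (30) and $\langle\rho\rangle=1$, this yields $\langle e^{2\chi}\rho\rangle\le e^{C\delta\kappa}$ for large $\Lambda$.

The band $|s-d/2|<\delta$ lies within $2\delta$ of the faces, so $\Phi\ge\Phi_*-C\delta$ there. The geometric factors in Eq. (7) are bounded. The integral of $\tilde\rho(s)$ over the band is therefore at most $e^{-2\kappa(\Phi_*-C\delta)}$. On the band, the Cauchy-Schwarz inequality gives $\int ds/\tilde\rho\ge4\delta^2/\int\tilde\rho\,ds$. Using Eq. (12) for the three row directions, we find

$$
\mathrm{tr}\,F^+\le\tfrac23\sum_\alpha Z_\alpha[\rho]\le e^{-2\kappa(\Phi_*-C\delta)} . \tag{31}
$$

### C. Lower bound

We first bound how fast $\psi$ can decay. Suppose that $Q\le\gamma^2$ on the disc of radius $R=|\mathbf x-\mathbf x'|\le1$ about $\mathbf x$. The mean $u(t)$ of $\psi$ on the circle of radius $t$ about $\mathbf x$ obeys $(tu')'\le\kappa^2\gamma^2tu$. Integrating and iterating gives $u(R)\le\psi(\mathbf x)I_0(\kappa\gamma R)\le\psi(\mathbf x)e^{\kappa\gamma R}$, where $I_0$ is the modified Bessel function.

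Harnack's inequality [25] states that, for a positive solution of $\nabla^2\psi=V\psi$ with $|V|\le C$, the values on any unit disc agree to within a fixed factor. Applied on the scale $1/\kappa$ around $\mathbf x'$, it gives $u(R)\ge c\,\psi(\mathbf x')/\kappa$. Thus

$$
\psi(\mathbf x)\ge c\,\kappa^{-1}e^{-\kappa\gamma|\mathbf x-\mathbf x'|}\,\psi(\mathbf x'). \tag{32}
$$

Now take a fixed path $\Gamma$ of length $|\Gamma|$ that avoids the sites. Applying Eq. (32) in finitely many short steps, and using Eq. (28), we obtain

$$
\psi(\text{end})\ge e^{-\kappa[\gamma|\Gamma|+o(1)]}\,\psi(\text{start}). \tag{33}
$$

Here $\gamma=\sqrt3$ is always allowed, and $\gamma=\sqrt2$ is allowed if $\Gamma$ avoids the closed lenses. Since $Q$ is bounded, Eq. (32) also shows that moving an endpoint by $\delta$ costs at most a factor $e^{-C\delta\kappa}$ for large $\Lambda$. By approximation, Eq. (33) therefore extends to paths that start at a site or run along the edge of a lens.

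Consider the line $y=y_0=1-\sqrt3/2$, which touches the lens at $x=1/2$. Each of its points can be reached from a site with $\gamma|\Gamma|\le\Phi_*$:

- For $0\le x\le0.4$, use the straight segment from the origin. It has $\gamma^2|\Gamma|^2\le3(0.16+y_0^2)<0.54<\Phi_*^2$.
- For $x=\frac12-t$ with $0\le t\le0.1$, follow the arc $\ell=1$ from the origin and leave it along a tangent. The straight part has $x\ge0.3$ and $y\le y_0<0.3/\sqrt3$, so the path stays in $\mathcal T$ with $\ell\ge1$. Hence $\gamma=\sqrt2$, and $|\Gamma|=\pi/6-2\arctan t+t\le\pi/6$.
- For $\frac12\le x\le1$, use the mirror images of these paths, starting from the site $(1,0)$.

Applying this to finitely many points spaced by $\delta$ gives $\rho\ge e^{-2\kappa(\Phi_*+C\delta)}$ throughout $|y-y_0|<\delta$. This band lies in the channel, since $y_0<b/2=1/(2\sqrt3)$. The same argument applies to all three row directions, so Eqs. (9) and (12) give

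$$
\mathrm{tr}\,(F^-)^{-1}\le\tfrac23\sum_\alpha B_\alpha[1/\rho]\le e^{2\kappa(\Phi_*+C\delta)} . \tag{34}
$$

Since $\delta$ is arbitrary and $F^-\le f\le F^+$, Eqs. (31) and (34) give $\ln\tilde f\simeq-2\kappa\Phi_*$. Substituting $\kappa^2\simeq\sqrt3\Lambda/\pi$ proves Eq. (26).

The exponent has a simple meaning. The barrier is highest around the bonds, so atoms tunnel between droplets along the circular edges of the lenses. Such an arc has action $\sqrt2\,\kappa\pi/3$, less than the value $\sqrt3\,\kappa$ for the straight bond.

### D. Comparison to earlier bounds

The lower bound of Aftalion *et al.* [13], in the form quoted in Ref. [10], is $(\Lambda^2/64)\,e^{-2a\sqrt{\Lambda/\pi}}$. As $a\to1$ its decay constant tends to $2/\sqrt\pi\approx1.128$. It is therefore consistent with Eq. (26), but too small by a factor exponential in $\sqrt\Lambda$.

For the unit cell Leggett upper bound, note that the segments $x=0$, $0<|y|\le\sqrt3/4$ avoid the closed lenses. Equations (32) and (33) then give $\bar\rho(y)\ge e^{-\kappa[\sqrt6/2+o(1)]}$ for all $y$. Hence

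$$
\liminf_{\Lambda\to\infty}\frac{\ln f_L^+}{\sqrt\Lambda}\ge-\sqrt{\frac{3\sqrt3}{2\pi}}\approx-0.909 . \tag{35}
$$

This bound is too large by a factor exponential in $\sqrt\Lambda$, whereas both $F^+$ and $F^-$ have the exact exponent.

## VII. Conclusions

We have bounded the superfluid fraction tensor of a 2D crystal from both sides using integrals of its density over one unit cell. The bounds contain the unit cell Leggett bounds, apply to anisotropic crystals, and give a strict improvement under threefold symmetry. They are asymptotically exact for weak three-wave modulations and for isotropic droplets. They also fix the strong coupling exponent of the triangular soft-core supersolid.

These results have some limits. The lower bound relies on meanfield theory. The upper bound holds more widely, because $\sigma[\rho]$ bounds the superfluid fraction of any time-reversal invariant many-body ground state [7,8]. At intermediate modulation the improvement is guaranteed by Eqs. (12) and (13), but we have not evaluated its size on numerical ground states. Equation (26) concerns the triangular branch, whose global optimality we have not proved. It gives only the leading exponent and should not be used as an estimate at $\Lambda\sim100$.

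A natural next step is to apply Eqs. (11) and (13) to measured density profiles such as those of Ref. [7], and to anisotropic dipolar supersolids. It would also be useful to extend the construction to three dimensions and to lattices with a basis.
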